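\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{Room for $R$-parity Violation in the Remaining Flavor Anomalies?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Supersymmetry with $R$-parity violation and light third-generation sfermions (RPV3) was proposed as a common origin of three flavor anomalies. Only $R_{D^{(*)}}$ survives, now joined by an excess in $B\to K\nu\overline{\nu}$. We derive an analytic tree-level ceiling on the squark contribution to $R_{D^{(*)}}$ that covers all 27 complex $LQD$ couplings. Given the dineutrino and $Z$-pole limits, the enhancement is below 9\% for one squark, as in RPV3, and below 13\% for three. We then construct a four-coupling model that gets past this ceiling in $R_D$, using a 3 TeV muon-flavored slepton doublet and a 1.6 TeV right-handed strange squark. One benchmark fits the 2026 average of $R_D$ and $R_{D^*}$ that includes the preliminary BaBar result with $\chi^2=0.4$, and stays perturbative up to the unification scale at one loop. A second lies within $1\sigma$ of the averages both with and without that result. Both reproduce the average $B\to K\nu\overline{\nu}$ rate, respect electron-muon universality, and predict ${\rm BR}(B_s\to\tau^+\tau^-)=(0.35\text{--}1.9)\times10^{-3}$. Their compatibility with LHC ditau searches is estimated, not simulated.
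\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The list of flavor anomalies has changed considerably since 2021. The ratios $R_{K^{(*)}}$ now agree with the Standard Model (SM)~\cite{LHCbRK}, and so does $(g-2)_\mu$ with the updated theory prediction~\cite{WP25}. The ratios $R_{D^{(*)}}={\rm BR}(B\to D^{(*)}\tau\overline{\nu})/{\rm BR}(B\to D^{(*)}\ell\overline{\nu})$ remain high, by an amount that depends on a preliminary BaBar result in tension with the earlier one. The two HFLAV averages of August 2026, as reconstructed in Ref.~\cite{Serao}, are
\begin{align}
{\rm I}:&\ \ R_D=0.3590(240),\quad R_{D^*}=0.2798(107),\nonumber\\
{\rm II}:&\ \ R_D=0.3369(223),\quad R_{D^*}=0.2619(95).
\label{eq:data}
\end{align}
Average II includes the preliminary result and has an internal fit probability of only 1\%, so we use both. They lie $3.73\sigma$ and $2.00\sigma$ from the SM values $0.296(4)$ and $0.254(5)$. Meanwhile, Belle II has found evidence for $B^+\to K^+\nu\overline{\nu}$~\cite{BelleIInu}. Normalized to the SM, the world average and the $K^*$ limit are~\cite{Balta,Bellenu}
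\begin{equation}
R_K^\nu=2.93\pm0.90,\qquad R_{K^*}^\nu<2.7\ \ (90\%~{\rm CL}).
\label{eq:nudata}
\end{equation}

Squark exchange in $R$-parity violating (RPV) supersymmetry has long been a candidate for $R_{D^{(*)}}$~\cite{DM,TW,DH,ADS}, and $b\to s\nu\overline{\nu}$ is known to be its main obstacle~\cite{TW,DH,Allwicher}. The question has been studied numerically for selected sets of couplings~\cite{Trif,Hu18,Hu20,ADSS,Zheng}. In particular, Dev, Soni and Xu~\cite{DSX} scanned six parameters of the RPV3 scenario, in which only third-generation sfermions are light, and accommodated the three anomalies of 2021 at the $3\sigma$ level. Their benchmark has a Landau pole at 12.4 TeV, which can be raised by using $\lambda_{233}$ in place of $\lambda_{232}$~\cite{DSX,Afik}. Such scans leave open whether another flavor structure would do better.

In this paper we answer that question for squark exchange with arbitrary flavor structure, and then give a model that fits better than RPV3 can. The scalar operator that the model uses is not new. Tanaka and Watanabe~\cite{TW} derived it from slepton exchange, and it also appears in general two-Higgs-doublet models~\cite{CMW}, where ditau searches are a known difficulty~\cite{FGK}. What is new, to our knowledge, is the ceiling, together with a coupling structure that fits the present charged-current and dineutrino data at once while passing the low-energy constraints. All numbers follow from the formulas shown and the inputs quoted; no scan or simulation is used.

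Section~\ref{sec:frame} sets up the amplitudes and Sec.~\ref{sec:ceiling} derives the ceiling. Section~\ref{sec:BP} presents the model and its running, and Sec.~\ref{sec:collider} its collider signals. We discuss further tests and caveats in Sec.~\ref{sec:dis} and conclude in Sec.~\ref{sec:con}. The low-energy checks are collected in Appendix~\ref{app:low}.

\section{RPV Framework}\label{sec:frame}

We take the superpotential~\cite{Barbier}
\begin{equation}
W=\tfrac12\lambda_{ijk}L_iL_jE^c_k+\lambda'_{iak}L_iQ_aD^c_k ,
\end{equation}
with $Q_a=(V^*_{pa}u_p,\,d_a)$ in the down-quark mass basis. We match at tree level and neglect left-right sfermion mixing, which neutrino masses require to be small. Our inputs are $v=246.2$ GeV, $V_{cb}=0.041$, $V_{cs}=0.9735$ and $|V_{ts}|=0.0403$.

\subsection{$R_D$ and $R_{D^*}$}

Let $k$ label the right-handed down-squark mass eigenstates, of mass $m_k$. For each $a=d,s,b$, define a matrix in lepton flavor,
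\begin{equation}
K^a_{ji}=\frac{v^2}{4}\sum_k\frac{\lambda'_{i3k}\lambda'^*_{jak}}{m_k^2}.
\label{eq:K}
\end{equation}
The matrix $Z\equiv K^b$ is positive semidefinite. If only one squark contributes, each $K^a$ has rank at most one. Integrating out the squarks gives~\cite{DH}
\begin{align}
{\cal L}={}&\frac{2}{v^2}\sum_a K^a_{ji}\big[(\overline{d}_{aL}\gamma^\mu b_L)(\overline{\nu}_{jL}\gamma_\mu\nu_{iL})\nonumber\\
&-V_{ca}(\overline{c}_L\gamma^\mu b_L)(\overline{e}_{jL}\gamma_\mu\nu_{iL})\big]+\dots
\label{eq:Leff}
\end{align}
The SM amplitude for $b\to c\,e_j\overline{\nu}_i$ is therefore multiplied by $(1+C)_{ji}$, where
\begin{equation}
C=Z+\frac{V_{cs}}{V_{cb}}K^s+\frac{V_{cd}}{V_{cb}}K^d .
\label{eq:C}
\end{equation}
Write $r_{D^{(*)}}=R_{D^{(*)}}/R^{\rm SM}_{D^{(*)}}$, and let $n_j$ be the Euclidean norm of row $j$ of $1+C$. Summing over neutrino flavors and averaging the denominator over $e$ and $\mu$, squark exchange gives
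\begin{equation}
r_D=r_{D^*}\equiv r=\frac{2n_\tau^2}{n_e^2+n_\mu^2}.
\label{eq:r}
\end{equation}

Charged sleptons add the operator $(\overline{c}_Lb_R)(\overline{\tau}_R\nu_{\tau L})$~\cite{TW}. In the normalization of Ref.~\cite{IKW}, its coefficient at $\mu=m_b$ is
\begin{equation}
C_S=-\eta_S\frac{v^2}{2V_{cb}}\sum_{i,a}\frac{\lambda_{i33}V_{ca}\lambda'^*_{ia3}}{m^2_{\widetilde L_i}},
\label{eq:CS}
\end{equation}
where $\eta_S\simeq m_b(m_b)/m_b(3~{\rm TeV})\simeq1.8$ accounts for QCD running. When only $C_V\equiv C_{\tau\tau}$ and $C_S$ are present and both are real, Ref.~\cite{IKW} gives
\begin{align}
r_D&=(1+C_V)^2+1.49(1+C_V)C_S+1.01C_S^2,\nonumber\\
r_{D^*}&=(1+C_V)^2+0.11(1+C_V)C_S+0.04C_S^2 .
\label{eq:RDS}
\end{align}

To compare with Eq.~\eqref{eq:data}, we add experimental and SM errors in quadrature. We fix the correlation of the combined errors by reproducing the significances quoted above, which gives $-0.33$ for average I and $-0.44$ for average II. The $1\sigma$ region for two observables is $\chi^2<2.3$. On the line $r_D=r_{D^*}=r$,
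\begin{align}
\chi^2_{\rm I}&=1.1+[(r-1.135)/0.034]^2,\nonumber\\
\chi^2_{\rm II}&=1.1+[(r-1.064)/0.028]^2,
\label{eq:chi}
\end{align}
in agreement with the fits of Ref.~\cite{Serao}.

\subsection{$B\to K^{(*)}\nu\overline{\nu}$}

For $q=s,d$, the SM coefficient of the neutrino operator in Eq.~\eqref{eq:Leff} is $-(2/v^2)\,\epsilon V_{tb}V_{tq}^*\,\delta_{ij}$, with $\epsilon=6.32\,\alpha/2\pi=0.00786$~\cite{Allwicher}. In these units the left-handed amplitude is the matrix
\begin{equation}
L^q=1+X^q,\qquad X^q=-\frac{K^q}{\epsilon V_{tb}V_{tq}^*}.
\label{eq:X}
\end{equation}
Left-handed squarks generate a right-handed quark current, whose amplitude $P^q$ we leave arbitrary. With $\|A\|^2=\tr A^\dagger A$, the rates are~\cite{Allwicher}
\begin{align}
3R_K^\nu&=\|L^s+P^s\|^2,\nonumber\\
3R_{K^*}^\nu&=\|L^s+P^s\|^2-\eta\re\tr(L^{s\dagger}P^s),
\label{eq:Rnu}
\end{align}
where $\eta=3.33$. Completing the square,
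\begin{equation}
3R_{K^*}^\nu=\Big\|P^s-\frac{\eta-2}{2}L^s\Big\|^2+\frac{\eta(4-\eta)}{4}\|L^s\|^2 .
\end{equation}
Equation~\eqref{eq:nudata} thus implies $\|L^s\|\le\kappa_s$, with
\begin{equation}
\kappa_s^2=8.1\ \ (P^s=0),\qquad \kappa_s^2=14.5\ \ ({\rm any}~P^s).
\label{eq:kappa}
\end{equation}

Two further inputs are explained in Appendix~\ref{app:low}. The $B\to\pi\nu\overline{\nu}$ and $B\to\rho\nu\overline{\nu}$ limits give $\|L^d\|\le\kappa_d=22$. The leptonic $Z$ couplings give $Z_{ii}\le z_0=0.012$ for squarks above 1.2 TeV.

\section{Ceiling on Squark Exchange}\label{sec:ceiling}

Inserting Eq.~\eqref{eq:X} into Eq.~\eqref{eq:C} gives the sum rule
\begin{equation}
C=Z+\epsilon\rho_sX^s+\epsilon\rho_dX^d,\qquad
\rho_q=-\frac{V_{cq}V_{tb}V_{tq}^*}{V_{cb}}.
\label{eq:sum}
\end{equation}
Here $|\rho_s|=0.956$, $|\arg\rho_s|\simeq0.018$ and $|\rho_d|=0.046$. Our task is to maximize $r$ over the matrices on the right.

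We first reduce Eq.~\eqref{eq:r} to a linear problem. Let $w$ be the norm of the $\tau$ row of $C$, and let $D_0=1+\frac12\re(C_{ee}+C_{\mu\mu})$. Then
\begin{align}
&n_\tau\le\tfrac12(1+n_\tau^2)=1+\re C_{\tau\tau}+\tfrac12w^2,\nonumber\\
&\big[\tfrac12(n_e^2+n_\mu^2)\big]^{1/2}\ge\tfrac12(n_e+n_\mu)\ge D_0 .
\end{align}
Dividing the first line by the second,
\begin{equation}
\sqrt r\le1+\frac{\Delta+w^2/2}{D_0},\qquad \Delta=\re\tr(TC),
\label{eq:lin}
\end{equation}
where $T={\rm diag}(-\frac12,-\frac12,1)$.

The nonlinear terms are small. Positivity of $Z$ bounds the squared norm of its $\tau$ row by $Z_{\tau\tau}\tr Z\le3z_0^2$, and gives $Z_{ee},Z_{\mu\mu}\ge0$. Using $X^q=L^q-1$ and the larger $\kappa_s$, we obtain
\begin{align}
w&\le\sqrt3z_0+\epsilon\sum_q|\rho_q|(\kappa_q+1)<0.066,\nonumber\\
D_0&\ge1-\epsilon\sum_q|\rho_q|\Big(1+\frac{\kappa_q}{\sqrt2}\Big)>0.966 .
\label{eq:rem}
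\end{align}
Positivity also gives $\tr(TZ)\le z_0$. It remains to bound $\tr(TX^q)$.

\emph{Any number of squarks.} Since $T$ is traceless, the SM term drops out and $\tr(TX^q)=\tr(TL^q)$. The Cauchy--Schwarz inequality with $\|T\|^2=3/2$ then yields
\begin{equation}
\Delta\le z_0+\sqrt{3/2}\;\epsilon\big(|\rho_s|\kappa_s+|\rho_d|\kappa_d\big).
\label{eq:three}
\end{equation}
The inequality $|\tr(TX^s)|\le\sqrt{3/2}\,\kappa_s$ is saturated by $L^s\propto T$. This requires three squarks, for instance one for each lepton flavor.

\emph{One squark.} Now $X^s=x\,u_1u_2^\dagger$, with unit vectors $u_{1,2}$ and $x\ge0$. Put $h=\re\tr X^s$, so that the dineutrino constraint reads
\begin{equation}
\|L^s\|^2=3+2h+x^2\le\kappa_s^2 .
\label{eq:con1}
\end{equation}
Write $T=\frac14(1+3J)$ with $J={\rm diag}(-1,-1,1)$. Because $J$ is unitary, $|\tr(JX^s)|\le x$. Eliminating $h$ with Eq.~\eqref{eq:con1},
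\begin{align}
\re\tr(TX^s)&\le\frac{h+3x}{4}\le\frac{\kappa_s^2+6-(x-3)^2}{8}\nonumber\\
&\le\frac{\kappa_s^2+6}{8}.
\label{eq:rank1}
\end{align}
For $6\le\kappa_s^2\le18$, equality holds at $x=3$, $u_1=(0,\sin\theta,\cos\theta)$ and $u_2=Ju_1$, with $\cos2\theta=(\kappa_s^2-12)/6$.

The phase of $\rho_s$ affects only the $h$ term. Since $x\le\kappa_s+1$, it adds at most $0.018\,\epsilon(\kappa_s+1)/4<2\times10^{-4}$ to $\Delta$. For the down-quark term, rank one gives $|\tr(TX^d)|\le\|X^d\|\le\kappa_d+1$. Altogether,
\begin{equation}
\Delta\le z_0+\epsilon|\rho_s|\frac{\kappa_s^2+6}{8}+\epsilon|\rho_d|(\kappa_d+1)+0.0002 .
\label{eq:one}
\end{equation}

Table~\ref{tab:ceil} lists the ceilings that follow from Eqs.~\eqref{eq:lin}, \eqref{eq:rem}, \eqref{eq:three} and \eqref{eq:one}. The $\kappa_d$ terms in $\Delta$ are dropped when $\lambda'_{i1k}=0$.

\begin{table}[t]
\caption{Upper limits on $r=R_{D^{(*)}}/R_{D^{(*)}}^{\rm SM}$ from squark exchange, for $z_0=0.012$.}
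\label{tab:ceil}
\begin{ruledtabular}
\begin{tabular}{lcc}
Couplings allowed & One squark & Three squarks\\ \hline
$\lambda'_{i1k}=0$, $P^s=0$ & 1.059 & 1.086\\
$\lambda'_{i1k}=0$, any $P^s$ & 1.071 & 1.105\\
All & 1.089 & 1.126
\end{tabular}
\end{ruledtabular}
\end{table}

Several points follow.
\begin{enumerate}
\item[(i)] Sbottom exchange in RPV3 gives $\chi^2_{\rm I}\ge2.9$ for any complex couplings, so it cannot enter the $1\sigma$ region of average I.\footnote{For measurements normalized to muons alone, $r$ is multiplied by $(1+n_e^2/n_\mu^2)/2$. The limit in (iii) keeps this factor within 2\% of unity.} No number of squarks can split $r_D$ from $r_{D^*}$.

\item[(ii)] For $P^s=0$, the usual assumption of couplings to $\tau$ alone allows $\re\tr(TX^s)\le\sqrt{\kappa_s^2-2}-1=1.47$. The true maxima are 1.76 for one squark and 3.49 for three. Bounds derived with $\tau$ couplings alone can therefore underestimate this term by more than a factor of two.

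\item[(iii)] The $\lambda'$ couplings scanned in Ref.~\cite{DSX} all carry a muon index, so $n_e=n_\tau=1$. Their muon-normalized enhancement is then exactly the electron-to-muon ratio $n_e^2/n_\mu^2$. Belle II has since measured $1.007\pm0.009\pm0.019$ for this ratio in inclusive decays~\cite{emu}, against 1.006 in the SM. Hence that parameter space has $r<1.043$ at $2\sigma$.

\item[(iv)] The stau does not help, because $\lambda_{333}=0$ removes it from Eq.~\eqref{eq:CS}. It produces only $\tau\overline{\nu}_{e,\mu}$ final states, which do not interfere with the SM. Their rate is tied by $SU(2)_L$ to $b\to s\tau\ell$, and we estimate it at a few $10^{-3}$ of the SM rate or less (Appendix~\ref{app:low}).
\end{enumerate}

\section{Benchmark Points}\label{sec:BP}

Point (iv) shows what must change: the light slepton doublet has to carry electron or muon flavor. We choose the muon and take
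\begin{align}
W={}&\lambda_{233}L_2L_3E^c_3+\lambda'_c\,L_2Q_cD^c_3\nonumber\\
&+L_3\,(\lambda'_{332}Q_3+\lambda'_{322}Q_2)\,D^c_2 ,
\label{eq:model}
\end{align}
where $Q_c=\sum_aV_{ca}Q_a$ is the doublet containing the charm mass eigenstate. The light states are $\widetilde s_R$ at 1.6 TeV and $\widetilde L_2=(\widetilde\nu_\mu,\widetilde\mu_L)$ at 3 TeV. All other superpartners are placed at $M=30$ TeV, with no flavor mixing in the soft masses. Like the model of Ref.~\cite{DSX}, this has four couplings and two relevant masses.

Two features of Eq.~\eqref{eq:model} are essential. First, the slepton couples to $Q_c$. A coupling to $Q_2$ would induce $b\to u\tau\nu$ with a coefficient of modulus $|V_{us}V_{cb}/V_{ub}V_{cs}|\,C_S\simeq2.6\,C_S$, which triples the $B\to\tau\nu$ rate for $C_S\simeq0.11$. With $Q_c$ this term vanishes.

Second, the light squark is $\widetilde s_R$. A light $\widetilde b_R$ would couple to both $L_2$ and $L_3$ and mediate large flavor-violating amplitudes. With $\widetilde s_R$, the theory has a $U(1)$ symmetry under which $(L_3,E_3^c,D_2^c)$ have charges $(1,-1,-1)$, broken only by the strange Yukawa coupling. Electron number is exactly conserved. Thus $\mu\to e$ transitions are absent, and $\tau\to\mu\gamma$ is suppressed by $y_s$.

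The light states contribute only to $X\equiv X^s_{\tau\tau}$, $Z_{\tau\tau}$ and $C_S$. With masses in TeV,
\begin{align}
X&=47.9\,\frac{\lambda'_{332}\lambda'_{322}}{m^2_{\widetilde s_R}},\qquad
C_S=-1.33\,\frac{\lambda_{233}\lambda'_c}{m^2_{\widetilde L_2}},\nonumber\\
C_V&=0.00752\,X+0.01516\,\frac{\lambda'^2_{332}}{m^2_{\widetilde s_R}},\nonumber\\
R_K^\nu&=R_{K^*}^\nu=\tfrac13\big[2+(1+X)^2\big].
\label{eq:pred}
\end{align}
We select two points, shown in Table~\ref{tab:BP}.
\begin{itemize}
\item {\bf BP1} has small couplings and matches average II. Its $\chi^2_{\rm II}$ is below the minimum attainable by any squark-only model.
\item {\bf BP2} has a larger $\lambda_{233}$ and lies inside the $1\sigma$ regions of both averages, which RPV3 cannot do.
\end{itemize}
Both give $R_K^\nu=2.5$, which is $0.5\sigma$ from the average in Eq.~\eqref{eq:nudata} and below the $K^*$ limit.\footnote{The Belle limit on the neutral $K^*$ mode alone corresponds to $R_{K^*}^\nu<2.0$~\cite{Bellenu}. It is met by lowering $\lambda'_{322}$ by 26\%, which reduces $r_{D^{(*)}}$ by 0.005.} Appendix~\ref{app:low} checks the other low-energy constraints.

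\begin{table}[t]
\caption{The benchmark points, and the lowest $\chi^2$ available to the SM and to RPV3.}
\label{tab:BP}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & BP1 & BP2\\ \hline
$\lambda_{233},\ \lambda'_c$ & $-0.65,\ 0.50$ & $-2.0,\ 0.38$\\
$\lambda'_{332},\ \lambda'_{322}$ & $0.45,\ 0.16$ & $0.80,\ 0.09$\\
$C_V,\ C_S$ & $0.0113,\ 0.048$ & $0.0139,\ 0.112$\\
$r_D,\ r_{D^*}$ & $1.098,\ 1.028$ & $1.211,\ 1.041$\\
$R_D,\ R_{D^*}$ & $0.325,\ 0.261$ & $0.358,\ 0.264$\\
$R_{K^{(*)}}^\nu$ & 2.5 & 2.5\\
${\rm BR}(B_s\to\tau^+\tau^-)$ & $3.5\times10^{-4}$ & $1.9\times10^{-3}$\\ \hline
 & $\chi^2_{\rm I}$ & $\chi^2_{\rm II}$\\ \hline
SM & 17.1 & 6.2\\
Parameter space of Ref.~\cite{DSX} & $\ge8.4$ & $\ge1.7$\\
Any RPV3 sbottom couplings & $\ge2.9$ & $\ge1.1$\\
BP1 & 6.7 & 0.4\\
BP2 & 1.9 & 1.4
\end{tabular}
\end{ruledtabular}
\end{table}

We now turn to the running. As in Ref.~\cite{DSX}, we use the one-loop supersymmetric equations~\cite{ADD} from the TeV scale upward, without thresholds. We neglect $y_b$ and $y_\tau$, as is appropriate for $\tan\beta\simeq5$. Define
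\begin{equation}
a=|\lambda_{233}|^2,\quad b=\sum_j|\lambda'_{2j3}|^2,\quad c=\sum_j|\lambda'_{3j2}|^2,
\end{equation}
together with $y=y_t^2$ and $t=\ln(\mu/3~{\rm TeV})/8\pi^2$.

In units of $1/16\pi^2$, the Yukawa parts of the anomalous dimensions of $L_2$, $L_3$, $E_3^c$, $D_3^c$ and $D_2^c$ are $a+3b$, $a+3c$, $2a$, $2b$ and $2c$. That of $Q$ is a positive matrix with trace $b+c+y$, which bounds its eigenvalues. Hence
\begin{align}
\dot a&=a\,(4a+3b+3c-G_e),\nonumber\\
\dot b&\le b\,(a+6b+c+y-G_d),\nonumber\\
\dot c&\le c\,(a+6c+b+y-G_d),\nonumber\\
\dot y&\le y\,(6y+b+c-G_u),
\label{eq:RG}
\end{align}
where $G_e=3g_2^2+\frac95g_1^2$, $G_d=\frac{16}{3}g_3^2+3g_2^2+\frac{7}{15}g_1^2$ and $G_u=G_d+\frac25g_1^2$. The gauge couplings run as
\begin{equation}
g_1^{-2}=4.51-6.6t,\ \ g_2^{-2}=2.49-t,\ \ g_3^{-2}=1.00+3t .
\end{equation}
Up to $2\times10^{16}$ GeV, i.e.\ for $t\le0.374$, they give $G_e\ge1.6$, $G_d\ge4.1$ and $G_u\ge4.3$.

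BP1 starts at $a=0.4225$, $p\equiv\max(b,c)=0.25$ and $y\le0.70$. As long as $p\le0.25$, Eq.~\eqref{eq:RG} gives $\dot a\le4a^2$ and $\dot y\le y(6y-3.8)$. These integrate to
\begin{align}
1/a&\ge2.367-4t\ge0.87,\nonumber\\
1/y&\ge1.579-0.1504\,e^{3.8t}\ge0.955 .
\end{align}
So $a\le1.15$ and $y\le1.05$, and therefore
\begin{equation}
\dot p\le p\,(1.15+1.75+1.05-4.1)<0 .
\end{equation}
Thus $p$ can never rise above 0.25, and these bounds hold on the whole interval. No Yukawa coupling of BP1 exceeds 1.1 below the unification scale.

For BP2, we drop the gauge and top terms, whose sum is negative. With $b,c\le a$, the sum $S=a+b+c$ obeys $\dot S\le4S^2$. Starting from $S=4.8$, the Landau pole lies above $3~{\rm TeV}\times e^{2\pi^2/4.8}\simeq180$ TeV.

\section{Collider Signals}\label{sec:collider}

The squark $\widetilde s_R$ is pair produced through QCD and decays mostly to $t\tau$ and $b\nu$, at equal rates. Its mass is above the limits for this pattern, which lie at 1.2--1.4 TeV~\cite{ATLASLQ}.

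The characteristic signal is a resonance, $s\overline b,\,d\overline b\to\widetilde\nu_\mu^{(*)}\to\tau^+\tau^-$. Its width and branching ratio are
\begin{equation}
\frac{\Gamma}{m}=\frac{\lambda_{233}^2+3\lambda_c'^2}{16\pi},\qquad
B_{\tau\tau}=\frac{\lambda_{233}^2}{\lambda_{233}^2+3\lambda_c'^2}.
\end{equation}
These are 2\% and 0.36 for BP1, and 9\% and 0.90 for BP2.

We estimate the rate by rescaling a sequential $Z'$ of the same mass, for which $\sigma\cdot{\rm BR}(\tau\tau)\simeq1.7$ fb at 13 TeV. For a narrow resonance, each initial state contributes in proportion to $(2J+1)\Gamma_{\rm in}/m$ times its parton luminosity. The $Z'$ has $\Gamma_{u\overline u}/m=3.1\times10^{-3}$, $\Gamma_{d\overline d}/m=4.0\times10^{-3}$ and ${\rm BR}(\tau\tau)=0.031$. With ${\cal L}_{d\overline d}\simeq0.4\,{\cal L}_{u\overline u}$, and counting both $\widetilde\nu$ and $\widetilde\nu^*$,
\begin{align}
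\frac{(\sigma\cdot{\rm BR})_{\widetilde\nu}}{(\sigma\cdot{\rm BR})_{Z'}}&\simeq270\,\lambda_c'^2B_{\tau\tau}\,\xi,\nonumber\\
\xi&=\frac{|V_{cs}|^2{\cal L}_{sb}+|V_{cd}|^2{\cal L}_{db}}{{\cal L}_{u\overline u}} .
\end{align}
The flavor-by-flavor limits in Table II of Ref.~\cite{AFS} scale as ${\cal L}^{-1/2}$, and imply $\xi=0.008$--$0.013$ in the high-mass tail. This is probably an overestimate at 3 TeV, since the heavy-flavor fraction falls with mass.

The resulting rates are 0.3--0.5 fb for BP1 and 0.5--0.8 fb for BP2. The latest ATLAS limits on a narrow scalar at 3 TeV are 0.8 fb for gluon fusion and 0.9 fb for $b$-associated production~\cite{ATLAStau}. On this estimate BP1 is allowed and BP2 is close to the limit. A proper recast should include the off-shell tail and the companion process $c\overline b\to\widetilde\mu_L^*\to\tau\nu$.

The resonance cannot be made arbitrarily heavy. Kaon mixing requires $\lambda_c'^2<0.154\,(m_{\widetilde L_2}/{\rm TeV})$, as shown in Appendix~\ref{app:low}. Equation~\eqref{eq:pred} then gives $m_{\widetilde L_2}<4.8$ TeV whenever $|\lambda_{233}|\le1$ and $C_S\ge0.05$.

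\section{Discussion}\label{sec:dis}

\subsection{Interplay between Anomalies}

The two light states play separate roles. The squark fixes $R_K^\nu$ and raises both charged-current ratios by 2--3\%, while the slepton mainly raises $R_D$. If the dineutrino excess disappears, the slepton contribution is unaffected. The model also predicts $R_K^\nu=R_{K^*}^\nu$, so a modest improvement of the $K^*$ limit will test the squark sector directly.

\subsection{Leptoquark versus Slepton}

The squark $\widetilde s_R$ is an $S_1$ leptoquark with left-handed couplings. Stand-alone $S_1$ models obtain a larger effect from a coupling to $c_R\tau_R$~\cite{Allwicher}, which the superpotential does not contain. Neither $S_1$ coupling generates $b\to s\tau^+\tau^-$ at tree level. The slepton does, so this channel separates the two explanations.

\subsection{Precision Tests}

Correlations between $R_{D^{(*)}}$ and $b\to s\tau^+\tau^-$ have recently been analyzed for vector operators~\cite{Balta}. In our model they take the form
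\begin{align}
r_D-r_{D^*}&=1.38\,(1+C_V)C_S+0.97\,C_S^2,\nonumber\\
{\rm BR}(B_s\to\tau^+\tau^-)&\simeq0.15\,C_S^2 ,
\end{align}
where the second line is derived in Appendix~\ref{app:low}. Both averages have $r_D-r_{D^*}\simeq0.11$, though only at the $1\sigma$ level. That central value corresponds to a branching ratio of $9\times10^{-4}$, a factor of six below the present limit.

\subsection{Caveats}

\noindent$\bullet$ {\bf Scope of the ceiling:} It holds at tree level for the stated inputs. Loop cancellations in $Z\to\tau^+\tau^-$ could allow a larger $z_0$, which would raise each entry of Table~\ref{tab:ceil} by about twice the change in $z_0$. Conversely, we have not shown that the ceilings can be reached once meson mixing is imposed.

\noindent$\bullet$ {\bf Quality of the fit:} With average II, the gain over a squark-only model is not statistically significant. With average I, $R_{D^*}$ remains $1.3\sigma$ low in BP2. The lepton-universal tensions in $b\to s\ell^+\ell^-$ are not addressed.

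\noindent$\bullet$ {\bf Neutrino mass:} The stau loop gives $m_\nu\sim\lambda_{233}^2m_\tau^2(A_\tau-\mu\tan\beta)/8\pi^2M^2$~\cite{Barbier}. The bracket must cancel to a few GeV in BP1 and below 1 GeV in BP2, and the sneutrino expectation value must be small. RPV3 needs a tuning of the same kind.

\noindent$\bullet$ {\bf Naturalness:} The split spectrum is fine-tuned. The quark-flavor directions in Eq.~\eqref{eq:model} are assumed, not derived.

\section{Conclusion}\label{sec:con}

We have bounded the squark contribution to $R_{D^{(*)}}$ for all $LQD$ flavor structures. The enhancement is below 9\% in RPV3 and below 13\% in general, and the scenario of Ref.~\cite{DSX} is held to about 4\% by electron-muon universality. A muon-flavored slepton doublet lifts this restriction for $R_D$. Together with a right-handed strange squark, it fits $R_D$, $R_{D^*}$ and $B\to K\nu\overline{\nu}$ within $1\sigma$. For the average that includes all current data, it does so with couplings that are perturbative up to the unification scale. Searches for $B_s\to\tau^+\tau^-$, $B\to K^*\nu\overline{\nu}$ and a ditau resonance at a few TeV can confirm or exclude this explanation.

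\appendix
\section{Low energy constraints}\label{app:low}

\subsection{$B\to\pi\nu\overline{\nu}$ and $B\to\rho\nu\overline{\nu}$}

The Belle limits on the charged modes are $1.4\times10^{-5}$ and $3.0\times10^{-5}$~\cite{Bellenu}. Compared with the SM rates~\cite{Bause}, they give $R^\nu_\pi\lesssim120$ and, conservatively, $R^\nu_\rho\lesssim100$. As in Eq.~\eqref{eq:Rnu}, $3R_\pi^\nu=\|L^d+P^d\|^2$. The axial current supplies more than half of the SM rate into $\rho$, so $3R_\rho^\nu\ge\frac12\|L^d-P^d\|^2$. The triangle inequality gives $\|L^d\|\le(\sqrt{360}+\sqrt{600})/2<22$.

\subsection{$Z\to\ell^+\ell^-$}

The top-squark loop, in the form given in Ref.~\cite{Hu18}, shifts the left-handed $\tau$ coupling by
\begin{align}
\frac{\delta g}{g}&=-0.070\sum_kZ^{(k)}_{\tau\tau}\,f(m_t^2/m_k^2),\nonumber\\
f(x)&=\frac{1}{x-1}-\frac{\ln x}{(x-1)^2},
\end{align}
where $Z^{(k)}$ is the contribution of squark $k$. The measured ratio to light leptons is $1.0013\pm0.0019$~\cite{Hu18}. Since $f>3.0$ for $m_k\ge1.2$ TeV, this gives $Z_{\tau\tau}\le0.012$ at $2\sigma$. We adopt the same limit for $e$ and $\mu$, whose couplings are known at least as well. The same number follows, without $Z$ data, from $\sum_k|\lambda'_{i3k}|^2\le1.14$.

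BP1 and BP2 have $\delta g/g=-3\times10^{-4}$ and $-9\times10^{-4}$. The corresponding shifts of the $W\tau\nu$ coupling are about three times smaller.

\subsection{$b\to s\tau^+\tau^-$ and $b\to s\tau\ell$}

Muon-sneutrino exchange gives $g(\overline s_Lb_R)(\overline\tau_R\tau_L)$, with $|g|=2V_{cb}V_{cs}|C_S|/v^2$ at $\mu=m_b$. The hadronic matrix element has modulus $F=f_{B_s}m_{B_s}^2/[2(m_b+m_s)]=0.78~{\rm GeV}^2$, so
\begin{equation}
\Gamma(B_s\to\tau^+\tau^-)=\frac{|g|^2F^2}{16\pi m_{B_s}}\,\Phi(m_{B_s}^2),
\end{equation}
where $\Phi(q^2)=(q^2-2m_\tau^2)(1-4m_\tau^2/q^2)^{1/2}$. With a lifetime of 1.52 ps, the branching ratio is $0.152\,|C_S|^2$. Interference with the SM changes this by less than 10\%. Both points are below the limit of $5.2\times10^{-3}$~\cite{Balta}.

For the semileptonic mode,
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{|g|^2|\vec p_K|}{128\pi^3m_B^2}\left[\frac{(m_B^2-m_K^2)f_0}{2(m_b-m_s)}\right]^2\Phi(q^2).
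\end{equation}
Even for $f_0=1$, this gives ${\rm BR}(B\to K\tau^+\tau^-)<0.02\,|C_S|^2$. That is at most $2.5\times10^{-4}$, against a limit of $5.6\times10^{-4}$~\cite{Balta}.

For $\tau\ell$ final states, $\Phi$ is replaced by $(q^2-m_\tau^2)^2/q^2$. With $f_0$ rising from 0.4 to 0.8, a scalar coefficient $C_S'$ gives ${\rm BR}(B\to K\tau\ell)\approx0.02\,|C_S'|^2$. The limits of $(4\text{--}6)\times10^{-5}$ collected in Ref.~\cite{AFS} then give $|C_S'|^2\lesssim3\times10^{-3}$, the estimate used in point (iv).

In our model the heavy tau sneutrino generates $B_s\to\tau\mu$ with $|g|\simeq2|\lambda_{233}\lambda'_{332}|/M^2$, including running. The branching ratio is $0.12\,|g|^2~{\rm TeV}^4$, or $5\times10^{-8}$ for BP1 and $1.5\times10^{-6}$ for BP2. The limit is $4.2\times10^{-5}$~\cite{AFS}.

\subsection{Meson mixing}

Tree-level mixing needs a product $\lambda'_{iak}\lambda'^*_{ika}$ with $a\ne k$, and Eq.~\eqref{eq:model} contains none. A scalar of mass $m$ with couplings $y_1,y_2$ to two left-handed quarks gives the box coefficient $C_1=(y_1y_2^*)^2/128\pi^2m^2$. There are no mixed boxes, because the two $LQD$ terms share neither $L$ nor $D^c$.

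For kaons, $|y_1y_2|=0.219\,\lambda_c'^2$. This gives $C_1=2.6\times10^{-7}~{\rm TeV}^{-2}$ for BP1 and $0.9\times10^{-7}~{\rm TeV}^{-2}$ for BP2, with a CKM phase of $1.3\times10^{-3}$. The limits on the real and imaginary parts are $9.0\times10^{-7}$ and $3.4\times10^{-9}~{\rm TeV}^{-2}$~\cite{INP}. The first of these yields the bound on $\lambda'_c$ used in Sec.~\ref{sec:collider}.

For $B_s$ mixing, the squark gives $C_1=1.6\times10^{-6}~{\rm TeV}^{-2}$. This is 2\% of the SM value and within its uncertainty. For $D$ mixing the slepton does not contribute, and the squark gives $|C_1|\le1.3\times10^{-8}~{\rm TeV}^{-2}$, below the limits of Ref.~\cite{INP}.

\subsection{Other decays}

The heavy $\widetilde b_R$ contributes to $s\to d\nu_\mu\overline{\nu}_\mu$ with a coefficient $0.219\,\lambda_c'^2/2M^2\le3\times10^{-5}~{\rm TeV}^{-2}$. The SM value per flavor is $1.3\times10^{-4}~{\rm TeV}^{-2}$. The $K^+\to\pi^+\nu\overline{\nu}$ rate therefore changes by less than 20\%, which is within the uncertainty of Ref.~\cite{NA62}.

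The squark changes the $B\to\tau\nu$ rate by at most 6\%. The formula of Ref.~\cite{IKW} gives ${\rm BR}(B_c\to\tau\nu)\simeq0.022\,(1+C_V+4.35C_S)^2\le5\%$. Tree-level contributions to $\tau\to\mu\nu\overline{\nu}$, $b\to c\mu\nu$ and $D^0\to\mu^+\mu^-$, and the one-loop contribution to $(g-2)_\mu$, all need a superpartner of mass $M$ and are negligible.

\begin{thebibliography}{99}
\bibitem{LHCbRK} LHCb Collaboration, arXiv:2212.09152.
\bibitem{WP25} R.~Aliberti {\it et al.}, arXiv:2505.21476.
\bibitem{Serao} R.~Serao, A.~Capolupo and G.~Pisacane, arXiv:2612.02076.
\bibitem{BelleIInu} Belle II Collaboration, arXiv:2311.14647.
\bibitem{Balta} G.~Balt\`a, A.~Crivellin, J.~Matias and M.~Novoa-Brunet, arXiv:2609.40072.
\bibitem{Bellenu} Belle Collaboration, arXiv:1702.03224.
\bibitem{DM} N.~G.~Deshpande and A.~Menon, arXiv:1208.4134.
\bibitem{TW} M.~Tanaka and R.~Watanabe, arXiv:1212.1878.
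\bibitem{DH} N.~G.~Deshpande and X.-G.~He, arXiv:1608.04817.
\bibitem{ADS} W.~Altmannshofer, P.~S.~B.~Dev and A.~Soni, arXiv:1704.06659.
\bibitem{Allwicher} L.~Allwicher, D.~Be\v{c}irevi\'c, G.~Piazza, S.~Rosauro-Alcaraz and O.~Sumensari, arXiv:2309.02246.
\bibitem{Trif} S.~Trifinopoulos, arXiv:1807.01638.
\bibitem{Hu18} Q.-Y.~Hu, X.-Q.~Li, Y.~Muramatsu and Y.-D.~Yang, arXiv:1808.01419.
\bibitem{Hu20} Q.-Y.~Hu, Y.-D.~Yang and M.-D.~Zheng, arXiv:2002.09875.
\bibitem{ADSS} W.~Altmannshofer, P.~S.~B.~Dev, A.~Soni and Y.~Sui, arXiv:2002.12910.
\bibitem{Zheng} M.-D.~Zheng {\it et al.}, arXiv:2207.07636.
\bibitem{DSX} P.~S.~B.~Dev, A.~Soni and F.~Xu, arXiv:2106.15647.
\bibitem{Afik} Y.~Afik, P.~S.~B.~Dev, A.~Soni and F.~Xu, arXiv:2212.06160.
\bibitem{CMW} A.~Crivellin, D.~M\"uller and C.~Wiegand, arXiv:1903.10440.
\bibitem{FGK} D.~A.~Faroughy, A.~Greljo and J.~F.~Kamenik, arXiv:1609.07138.
\bibitem{Barbier} R.~Barbier {\it et al.}, arXiv:hep-ph/0406039.
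\bibitem{IKW} S.~Iguro, T.~Kitahara and R.~Watanabe, arXiv:2405.06062.
\bibitem{emu} Belle II Collaboration, arXiv:2301.08266.
\bibitem{ADD} B.~C.~Allanach, A.~Dedes and H.~K.~Dreiner, arXiv:hep-ph/9902251.
\bibitem{ATLASLQ} ATLAS Collaboration, arXiv:2101.11582 and arXiv:2401.11928.
\bibitem{AFS} A.~Angelescu, D.~A.~Faroughy and O.~Sumensari, arXiv:2002.05684.
\bibitem{ATLAStau} ATLAS Collaboration, arXiv:2612.07685.
\bibitem{Bause} R.~Bause, H.~Gisbert, M.~Golz and G.~Hiller, arXiv:2109.01675.
\bibitem{INP} G.~Isidori, Y.~Nir and G.~Perez, arXiv:1002.0900.
\bibitem{NA62} NA62 Collaboration, arXiv:2412.12015.
\end{thebibliography}

\end{document}
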